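\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

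\title[Toric rings quasi-symmetric outside a plane]{Non-commutative crepant resolutions of toric rings which are quasi-symmetric outside a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C14; Secondary 14A22, 14F08, 14M25, 16S38}
\keywords{Toric rings, Non-commutative crepant resolutions, Conic divisorial ideals, Quasi-symmetric representations, Window categories}

\begin{abstract}
We prove that a Gorenstein toric ring has a non-commutative crepant resolution (NCCR) whenever the lines on which its weights fail to be quasi-symmetric lie in a plane. The dimension, the rank of the divisor class group and its torsion are arbitrary. The NCCR is obtained by completing an explicit set of conic divisorial ideals with further modules, whose ranks may exceed one. It is derived equivalent to a crepant resolution by a toric stack.
\end{abstract}

\maketitle

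\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic $0$.

\subsection{Backgrounds}
Let $R$ be a Gorenstein normal domain and $M\ne0$ a reflexive $R$-module. The algebra $\End_R(M)$ is a \emph{non-commutative crepant resolution} (NCCR) of $R$ if it is maximal Cohen--Macaulay (MCM) over $R$ and has finite global dimension (\cite{VdB1}). Van den Bergh conjectured that every Gorenstein toric ring has an NCCR (\cite[Conjecture 3.7]{VdB2}). The known cases include the following:
\begin{itemize}
\item rings of dimension three (\cite{Bro});
\item rings whose class group has rank at most one (\cite{VdB1,Tom,MS});
\item quasi-symmetric rings (\cite{SV1}, see also \cite{HLS});
\item certain Hibi rings, stable set rings and related families (\cite{HN,Nak,Mat,HaN}).
\end{itemize}
In these cases $M$ can be taken to be a sum of divisorial ideals, and the NCCR is then called \emph{toric}. This is not always possible. \v{S}penko and Van den Bergh found a ring with class group $\ZZ^2$ which has an NCCR but no toric one (\cite{SV1,SV2}).

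Quasi-symmetry is the principal general criterion available for class groups of large rank. It is also restrictive: Matsushita showed that Hibi rings and stable set rings satisfy it only in very special cases (\cite{Mat}). We therefore ask how much of this hypothesis can be removed once summands of higher rank are allowed.

\subsection{Unbalanced lines}
Let $R$ be a Gorenstein toric ring, and let $\beta_1,\dots,\beta_n\in V=\Cl(R)\otimes\RR$ be its weights, that is, the classes of the torus invariant prime divisors. They span $V$ and their sum is zero. A line $\ell\subset V$ through the origin is \emph{unbalanced} if $\sum_{\beta_i\in\ell}\beta_i\neq0$. Thus $R$ is quasi-symmetric exactly when no line is unbalanced. Otherwise there are at least three unbalanced lines, and they span a subspace of dimension at least two.

\subsection{Main Results}

\begin{thm}\label{main}
Let $R$ be a Gorenstein toric ring whose unbalanced lines span a subspace of dimension at most two. Then there is an MCM module $M$, having $R$ as a direct summand, such that $\End_R(M)$ is an NCCR of $R$. Moreover, $\End_R(M)$ is derived equivalent to a smooth toric Deligne--Mumford stack which is a crepant resolution of $\Spec R$.
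\end{thm}

The hypothesis holds if at most three lines are unbalanced, and it is automatic if $\dim V\le2$. The point of the theorem is that it restricts neither $\dim V$ nor the position of the balanced lines.

\begin{ex}
In $\ZZ^r$, $r\ge2$, take each of $\pm\mathbf e_1,\dots,\pm\mathbf e_r$ twice. Add any pairs $\pm\beta$, and any finite family in $\ZZ\mathbf e_1+\ZZ\mathbf e_2$ with sum zero. These are the weights of a Gorenstein toric ring with class group $\ZZ^r$ (see \cite{Cho}), and Theorem~\ref{main} applies to it.
\end{ex}

The divisorial summands that we start from are explicit. Let $\Pi$ be a plane, spanned by weights, which contains the unbalanced lines. The weights in $\Pi$, in cyclic order, are the edges of a convex polygon $K$. The other weights define a zonotope $Z$ (see Section~\ref{sec_poly} for both).

\begin{thm}\label{main2}
Suppose that $\dim V\ge2$, and let $\delta$ be a very general point of $K+Z$. In Theorem~\ref{main}, we can choose $M$ so that every divisorial ideal whose class lies in $K+Z-\delta$ is a direct summand of $M$.
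\end{thm}

These ideals are conic, because $K+Z-\delta$ lies in the interior of $\sum_i[0,1]\beta_i$ (see \cite{Bru}). By the example of \cite{SV1,SV2}, the remaining summands cannot always have rank one. We do not settle Van den Bergh's conjecture in full. Our argument uses that the unbalanced lines are ordered by their slopes, and it does not cover all Hibi rings or all stable set rings.

The idea is to take a window category attached to $K+Z$ and to look for Ext-projective objects among its complexes without positive cohomology. The obstacle is that extensions may form oriented cycles. We exclude this by ordering finitely many Koszul complexes as in Riesz's rising sun lemma.

The use of zonotopes and Koszul complexes comes from \cite{SV1}, and windows come from \cite{HL,BFK,HLS}. The polygon $K$ was suggested by the description of discriminant coamoebas in \cite{NP}. The last step is a gluing by universal extensions as in \cite{HP,AI}.

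\subsection{Organization}
Section~\ref{sec_pre} fixes notation and recalls the results on windows that we use. Section~\ref{sec_win} defines our window. Section~\ref{sec_conn} describes its complexes without positive cohomology. Section~\ref{sec_nccr} proves Theorems~\ref{main} and \ref{main2}.

\section{Preliminaries}\label{sec_pre}

\subsection{Preliminaries on toric rings}
Let $S=\kk[t_1,\dots,t_n]$ be the Cox ring of $R$, and put $W=\Spec S$, $\TT=(\kk^\times)^n$ and $G=\Hom(\Cl(R),\kk^\times)\subset\TT$. Then $R=S^G$. Let $\Gamma\subset V$ be the image of $\Cl(R)$, and grade $S$ by $\deg t_i=\beta_i\in\Gamma$. Fix $\delta\in V$ whose coordinates are algebraically independent over $\mathbb Q$, and put $\LL=\Gamma+\delta$. For $a\in\RR$ we write $a_+=\max(a,0)$.

Let $\calD$ be the bounded derived category of finitely generated $\ZZ^n$-graded $S$-modules. It is Krull--Schmidt, and every object is represented by a minimal bounded complex of free modules. For $\chi\in\LL$, let $P_\chi=S(a)$, where $a\in\ZZ^n$ lifts $\chi-\delta$. The lift is defined up to $N=\ker(\ZZ^n\to\Gamma)$. \emph{All subcategories are closed under twists by $N$, and $\Hom$, $\Ext$ and $\RHom$ include the sum over these twists.} Thus $\Hom(P_\chi,P_{\chi'})=S_{\chi'-\chi}$, and all Ext groups are finitely generated over $S_0$.

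We call $\chi$ a \emph{term} of $F\in\calD$ if a twist of $P_\chi$ occurs in its minimal complex. For $L\subset\LL$, the objects with all terms in $L$ form the thick subcategory $\langle L\rangle$ generated by the $P_\chi$ with $\chi\in L$. If $H$ is a set of variables, the Koszul complex shows that the terms of $P_\chi/H:=P_\chi/(H)P_\chi$ are the points $\chi-\sum_{t_i\in J}\beta_i$ with $J\subset H$. A complex is \emph{connective} if it has no cohomology in positive degrees.

For $\theta\in V$, the semistable locus $W^{ss}(\theta)$ consists of the points such that $\theta$ lies in the cone generated by the weights of their nonzero coordinates. We call $\theta$ \emph{generic} if it lies in no proper subspace spanned by weights.

\subsection{Preliminaries on windows}

\begin{thm}[{\cite[Theorem 1.2]{HLS}}]\label{magic}
Let a torus $G'$ act on a quasi-symmetric representation $W'$ whose weights $\beta'_i$ span its real character space. Take a translate of $\sum_i[-\frac14,\frac14]\beta_i'$ with no character on its boundary, and let $P$ be the sum of the line bundles given by the characters in it. For generic $\theta$, the restriction of $P$ to $[W'^{ss}(\theta)/G']$ is a tilting bundle, with the same endomorphism algebra as $P$. In particular, this algebra has finite global dimension.
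\end{thm}

Let $\nu\in V^*$ be rational, and let $C_\nu$ be a $\TT$-stable open subset of the coordinate subspace on which the variables with $\nu(\beta_i)\neq0$ vanish. The \emph{stratum} with \emph{center} $C_\nu$ is the product of $C_\nu$ with the affine space of the variables with $\nu(\beta_i)>0$. A \emph{stratification} is a sequence of disjoint strata whose initial unions are closed in the ambient variety. The derived restriction $F|_{C_\nu}$ splits according to \emph{$\nu$-weights}, which we normalize so that $P_\chi$ has weight $\nu(\chi)$. Since $\sum\beta_i=0$, the conormal weight of the stratum has size
\[
\eta_\nu=\sum_i\nu(\beta_i)_+=\sum_i\nu(-\beta_i)_+ .
\]

\begin{thm}[{\cite[Theorem 2.10 and Lemma 2.9]{HL}}]\label{window}
Let $Y^{ss}\subset Y\subset W$ be $\TT$-stable open sets, with a stratification of $Y\setminus Y^{ss}$ in $Y$. For each stratum choose a half-open interval of length $\eta_\nu$. The objects of $D^b([Y/\TT])$ whose $\nu$-weights lie in these intervals form a category which restricts by an equivalence to $D^b([Y^{ss}/\TT])$.
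\end{thm}

We also use the following form of Teleman's estimate (\cite{Tel}).

\begin{lem}\label{tel}
Let $H$ be a set of variables, and suppose that $W_H=\Spec S/(H)$ is covered by the strata of a stratification in $W$. Suppose that, for each center $C_\nu$ meeting $W_H$, the $\nu$-weights of $F|_{C_\nu}$ are less than
\begin{equation}\label{bound}
\nu(\chi)+\sum_{t_i\notin H}\nu(-\beta_i)_+ .
\end{equation}
Then $\RHom(P_\chi,F\otimes^LS/H)=0$.
\end{lem}

\begin{proof}
Filter by local cohomology along the strata. The contribution of a stratum is built from $F|_{C_\nu\cap W_H}$ tensored with monomials in the variables outside $H$. In these monomials, the variables with $\nu(\beta_i)>0$ have exponent $\ge0$, and those with $\nu(\beta_i)<0$ have exponent $\le-1$. Hence a contribution in degree $\chi$ requires a weight at least \eqref{bound}.
\end{proof}

\subsection{Preliminaries on NCCRs}

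\begin{prop}\label{nccr}
Let $\calX=[W^{ss}(\theta)/G]$ with $\theta$ generic. Suppose that $T$ generates $D^b(\calX)$, has $\mathcal O_\calX$ as a summand, and satisfies $\Ext^{>0}_\calX(T,T)=0$. Then $T$ is tilting, and $\End_\calX(T)$ is an NCCR of $R$.
\end{prop}

\begin{proof}
The stack $\calX$ is smooth, proper over $\Spec R$, and has trivial canonical bundle. Grothendieck duality gives $\RHom_R(\Lambda,R)\cong\Lambda$ for $\Lambda=\RHom_\calX(T,T)$. As $\Lambda$ is connective, its dual has no negative cohomology. So $\Lambda$ is concentrated in degree $0$ and is MCM. Thus $T$ is tilting, and $\Lambda$ has finite global dimension because $\calX$ is smooth.

The map $\calX\to\Spec R$ is an isomorphism over the points of codimension at most one. At such a point $T$ is a summand of $\Lambda$, hence a free module. So $\Lambda$ agrees in codimension one with $\End_R(M)$, where $M=\Hom_\calX(\mathcal O_\calX,T)$. Both algebras are reflexive, so they coincide.
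\end{proof}

\section{A window attached to a polygon}\label{sec_win}

If $\dim V\le1$, then $R$ is quasi-symmetric, and Theorem~\ref{main} follows from Theorem~\ref{magic} and Proposition~\ref{nccr}. From now on $\dim V\ge2$, and $\Pi$ is a plane as in the introduction.

\subsection{The polygon and the zonotope}\label{sec_poly}
Choose rational coordinates $(k,m)$ on $\Pi$ such that no nonzero weight is vertical, and put $e=(1,0)$, $v=(0,1)$. We regard $\xi=(k,m)$ as the affine function $\xi(s)=m-sk$. A form $\lambda\in V^*$ \emph{has slope $s$} if $\lambda(\xi)=\xi(s)$ for all $\xi\in\Pi$.

We divide the variables into three groups:
\begin{itemize}
\item the $x_i$, with weights $\alpha_i$ which are positive multiples of $(1,p_i)$;
\item the $y_j$, with weights $-\gamma_j$, where $\gamma_j$ is a positive multiple of $(1,q_j)$;
\item the remaining variables $w$, whose weights $\beta_w$ are zero or lie outside $\Pi$.
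\end{itemize}
The lines outside $\Pi$ are balanced, so $\sum\alpha_i=\sum\gamma_j$. Let $\eta$ be the first coordinate of this vector. Define
\[
u(s)=\sum_j\gamma_j(s)_+,\qquad h(s)=\sum_i\alpha_i(s)_+,\qquad l(s)=-\sum_i(-\alpha_i(s))_+,\qquad \phi=u-h.
\]
The function $\phi$ is piecewise linear with compact support. Put
\[
K^\dn=\{\xi:\xi\le u\},\qquad K^\up=\{\xi:\xi\ge l\},\qquad K=K^\dn\cap K^\up,\qquad Z=\sum_w[-\tfrac14,\tfrac14]\beta_w .
\]
Both $K^\dn$ and $K^\up$ contain the segment $[0,\sum\alpha_i]$, so their union is the strip $\{0\le k\le\eta\}$. We set
\[
L^\dn=\LL\cap(K^\dn+Z),\qquad L^\up=\LL\cap(K^\up+Z),\qquad \calS=\langle L^\dn\cup L^\up\rangle .
\]

Let $h_Z$ be the support function of $Z$. The face of $Z$ on which $\lambda\in V^*$ is maximal is $c_\lambda+Z_\lambda$, where
\[
c_\lambda=\frac12\sum_{\lambda(\beta_w)>0}\beta_w,\qquad Z_\lambda=\sum_{\lambda(\beta_w)=0}[-\tfrac14,\tfrac14]\beta_w .
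\]
On a balanced line whose weights on one side sum to $b$, the segment contributed to $Z$ is $[-b/2,b/2]$. Therefore, if $\chi\in\xi+c_\lambda+Z_\lambda$, then
\begin{equation}\label{zon}
\chi-\sum_{\lambda(\beta_w)>0}[0,1]\beta_w\;=\;\chi+\sum_{\lambda(\beta_w)<0}[0,1]\beta_w\;\subset\;\xi+Z\;\subset\;\chi-\sum_{\lambda(\beta_w)\ge0}[0,1]\beta_w .
\end{equation}

For $\chi\in\LL\cap(\Pi+Z)$, linear programming duality gives
\[
\hat\chi(s):=\min\{\xi(s):\xi\in\Pi,\ \chi\in\xi+Z\}=\max\{\lambda(\chi)-h_Z(\lambda):\lambda\text{ has slope }s\}.
\]
This is a concave piecewise linear function. By separation of convex sets, $\chi\in L^\dn$ if and only if $\hat\chi\le u$.

Let $s$ be irrational, and let $\xi$ and $\lambda$ attain the minimum and the maximum. Then $\chi\in\xi+c_\lambda+Z_\lambda$. Let $U$ be the span of $Z_\lambda$. We have $U\cap\Pi=0$, since $U$ is rational and $\Pi\cap\ker\lambda$ is an irrational line. We have $U+\Pi=V$ by the choice of $\delta$. Hence $\hat\chi=\xi$ near $s$, and
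\begin{equation}\label{irr}
\xi=\pi_U(\delta)+(\text{a rational vector}),
\end{equation}
where $\pi_U:V\to\Pi$ is the projection along $U$. In particular, $\xi$ and $\hat\chi$ take irrational values at rational points, and $\xi$ is not constant.

We call $\BB=\LL\cap(\xi+c_\lambda+Z_\lambda)$ the \emph{face of $\chi$ at $s$}. Let $H^+$ (resp.\ $H^-$) be the set of all variables on whose weights $\lambda$ is positive (resp.\ negative), and let $S^\lambda=S/(H^+,H^-)$. We attach to $\BB$ the following data:
\begin{gather*}
z=\xi-\sum_{p_i>s}\alpha_i,\qquad B=\bigoplus_{\chi,\chi'\in\BB}S^\lambda_{\chi'-\chi},\qquad \Delta=\bigoplus_{\chi\in\BB}P_\chi/H^+,\\
\mu(F)=\bigoplus_{\chi\in\BB}\RHom(P_\chi,F\otimes^LS/H^-).
\end{gather*}
The variables of $S^\lambda$ are quasi-symmetric, so the algebra $B$ has finite global dimension by Theorem~\ref{magic}. The functor $\mu$ takes values in complexes of $B$-modules and preserves connectivity. It sends the $P_\chi$ with $\chi\in\BB$ to the indecomposable projective modules.

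\begin{lem}\label{face}
Let $\chi\in\BB$ and $\chi'\in\LL\cap(\Pi+Z)$. If $\lambda(\chi')\ge\lambda(\chi)$, then $\hat\chi'(s)>\xi(s)$ or $\chi'\in\BB$. This applies whenever $\mu(P_{\chi'})\neq0$ or $\RHom(P_{\chi'},\Delta)\neq0$.
\end{lem}

\begin{proof}
We have $\hat\chi'(s)\ge\lambda(\chi')-h_Z(\lambda)\ge\xi(s)$. If equality holds, then $\chi'\in\xi'+c_\lambda+Z_\lambda$ with $\xi'(s)=\xi(s)$. By \eqref{irr}, $\xi'-\xi$ is rational, so it is zero. The last assertion follows from the signs of $\lambda$ on the degrees of $S/H^-$ and $S/H^+$.
\end{proof}

\subsection{The window}
Let $V'=V/\RR v$, and let $G'\subset G$ be the subtorus with real character space $V'$. The weights are quasi-symmetric in $V'$, since $\Pi$ maps to a single line. Choose a general rational $\theta\in V$ very close to $e$, and let $Y\subset W$ be the $G'$-semistable locus for its image $\bar\theta$. The set $L^\dn\cup L^\up$ is the preimage of a window as in Theorem~\ref{magic}. Taking the $\ZZ^n$-grading into account, we obtain an equivalence
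\begin{equation}\label{strip}
\calS\simeq D^b([Y/\TT]),
\end{equation}
and the algebra of this window has finite global dimension.

We need two kinds of strata.

\smallskip
(I) Fix a rational inner product on $V'$, and take the Kempf--Ness stratification of $W\setminus Y$. For a point whose cone of weights in $V'$ is $C$, the form $\nu$ is the product with $p-\bar\theta$, where $p$ is the point of $C$ nearest to $\bar\theta$. These forms satisfy
\begin{equation}\label{kn1}
\nu(v)=0,\qquad\nu(e)\le0 .
\end{equation}
Indeed, if $\bar e\notin C$, then $\nu(e)<0$ by continuity. If $\bar e\in C$, then the smallest face containing $p$ contains $\bar e$, so $\nu(e)=0$.

\smallskip
(II) For a point of $Y$, consider the interval of those $c\in\RR$ for which $\theta+cv$ lies in its cone of weights in $V$. Let $Y^{ss}$ be the set where this interval is unbounded below. Thus $Y^{ss}=W^{ss}(\theta-cv)$ for $c\gg0$. At any other point the lower endpoint lies on a supporting hyperplane $\ker\nu$ spanned by weights, and we normalize $\nu(v)=1$. Ordered by decreasing lower endpoint, these loci stratify $Y\setminus Y^{ss}$.

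Each center $C_\nu$ of type (II) is the intersection of $Y$ with a coordinate subspace, and distinct centers are disjoint. Let $s_\nu$ be the slope of $\nu$. There are only finitely many cones of weights, and $\theta$ is close to $e$. Therefore
\begin{equation}\label{kn2}
(1,s_\nu)\text{ lies in the cone of weights of every point of }C_\nu .
\end{equation}

For the strata of type (II), put $u_\nu=h_Z(\nu)+u(s_\nu)$ and $l_\nu=-h_Z(\nu)+l(s_\nu)$. Then $u_\nu-l_\nu=\eta_\nu$, and neither number is a $\nu$-weight. Define
\begin{align*}
\calW^+&=\{F\in\calS:\text{the $\nu$-weights of $F|_{C_\nu}$ are less than $u_\nu$ for all $\nu$}\},\\
\calW^-&=\{F\in\calS:\text{the $\nu$-weights of $F|_{C_\nu}$ are greater than $l_\nu$ for all $\nu$}\},
\end{align*}
and $\calW=\calW^+\cap\calW^-$. By \eqref{strip} and Theorem~\ref{window}, restriction is an equivalence
\begin{equation}\label{equiv}
\calW\simeq D^b([Y^{ss}/\TT]).
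\end{equation}
Clearly $\langle L^\dn\rangle\subset\calW^+$ and $\langle L^\up\rangle\subset\calW^-$.

\subsection{A vanishing lemma}

\begin{lem}\label{van}
Let $g:\RR\to\RR$ be a function. Let $F\in\calS$ have $\nu$-weights less than $h_Z(\nu)+g(s_\nu)$ on every center of type (II). Let $\BB$ be a face at $s$ such that $z$ is increasing and $z+h\ge g$ on $(s,\infty)$. Then $\mu(F)=0$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{tel} to $H=H^-$ and $\chi\in\BB$. The form $\lambda$ is nonnegative on the weights of $W_H$, and $\lambda(\theta-cv)<0$ for $c\gg0$. So the strata (I) and (II) cover $W_H$. By the last inclusion in \eqref{zon}, the number \eqref{bound} is at least
\begin{equation}\label{bound2}
h_Z(\nu)+\nu(z)+\sum_{p_i>s}\nu(\alpha_i)_+ .
\end{equation}

For $\nu$ of type (I), we have $\nu(z)\ge0$ by \eqref{kn1}, because $z$ has negative first coordinate. On the other hand, \eqref{kn1} gives $\nu(\chi')<h_Z(\nu)$ for every term $\chi'$ of $F$.

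If a center of type (II) meets $W_H$, then \eqref{kn2} gives $s_\nu-s=\lambda(1,s_\nu)\ge0$. Hence \eqref{bound2} equals $h_Z(\nu)+(z+h)(s_\nu)$, which is at least $h_Z(\nu)+g(s_\nu)$.
\end{proof}

\begin{prop}\label{bottom}
\begin{itemize}
\item[(i)] One has $\calW^-=\langle L^\up\rangle$.
\item[(ii)] If $F\in\calS$ is right orthogonal to $\langle L^\up\rangle$, then $F\in\calW^+$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Replacing the coordinate $m$ by $-m$ changes neither $Y$ nor the centers of type (II), and it turns the lower bound $l$ into the upper bound $h$. So it suffices to prove the following: if $F\in\calS$ has $\nu$-weights less than $h_Z(\nu)+h(s_\nu)$, then $\hat\chi\le h$ for all terms $\chi$ of $F$.

Suppose not. Since $F\in\calS$, the inequalities hold for $s\ll0$. Let $s$ be the infimum of the points at which one of them fails, and let $\chi$ be a term attaining this infimum. Then $\hat\chi(s)=h(s)$, so $s$ is irrational. For the face $\BB$ of $\chi$ at $s$, the function $z$ equals $\hat\chi-h$ near $s$. So it is increasing and vanishes at $s$, and Lemma~\ref{van} gives $\mu(F)=0$. But by Lemma~\ref{face}, only the terms in $\BB$ contribute to $\mu(F)$. They form a nonzero minimal complex of projective $B$-modules, a contradiction.

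(ii) Let $\nu(\chi)>u_\nu$. The restriction of the sheaf $\mathcal O_{C_\nu}\otimes P_\chi$ to $C_\nu$ has weights at least $\nu(\chi)-\eta_\nu>l_\nu$, and it vanishes on the other centers. So under \eqref{strip} this sheaf lies in $\calW^-$, and by (i) it is left orthogonal to $F$. The determinant of the normal bundle of $C_\nu$ has $\nu$-weight $0$. By duality for $C_\nu\subset Y$, the part of $F|_{C_\nu}$ of weight $\nu(\chi)$ is right orthogonal to all $P_{\chi'}$ of that weight. It vanishes because $C_\nu$ is quasi-affine.
\end{proof}

\section{Connective complexes in $\calW^+$}\label{sec_conn}

\subsection{Blocks}
For $\chi\in\LL\cap(\Pi+Z)$, the set $I(\chi)=\{s:\hat\chi(s)>u(s)\}$ is an open interval. It is empty if and only if $\chi\in L^\dn$, and it is bounded if and only if $\chi\in L^\dn\cup L^\up$. Put $s_\chi=\inf I(\chi)$, with $s_\chi=\infty$ if $I(\chi)$ is empty. We call a real number of the form $s_\chi$ a \emph{block}. Blocks are irrational.

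For a block $s$, the set $\BB_s=\{\chi:s_\chi=s\}$ is a single face at $s$. To see this, note that $\xi(s)=u(s)$ means that $\xi-\sum_{q_j>s}\gamma_j$ is a multiple of $(1,s)$. By \eqref{irr}, two such faces give an equation
\[
\det(\pi_U(\delta)+a,\ \pi_{U'}(\delta)+a')=0
\]
with $a,a'$ rational. It holds identically in $\delta$, which forces $a=a'$ and $U=U'$.

We write $\xi_s,\lambda_s,z_s,B_s,\Delta_s,\mu_s$ for the data of $\BB_s$. Near $s$ we have $z_s-\phi=\xi_s-u$, and this function changes sign from negative to positive at $s$. Let $\calD_{\ge s}$ and $\calD_{>s}$ consist of the objects whose terms satisfy $s_\chi\ge s$ and $s_\chi>s$, respectively. By Lemma~\ref{face},
\begin{equation}\label{orth}
\mu_s(P_\chi)=0=\RHom(P_\chi,\Delta_s)\quad\text{unless $s\in I(\chi)$ or $s=s_\chi$.}
\end{equation}

\begin{lem}\label{delta}
\begin{itemize}
\item[(i)] Every $F\in\calD_{\ge s}$ lies in a functorial triangle $F'\to F\to F^s$ with $F'\in\calD_{>s}$ and $F^s\in\thick(\Delta_s)$. The functor $\mu_s$ vanishes on $\calD_{>s}$, and it identifies $\thick(\Delta_s)$ with the perfect complexes of graded $B_s$-modules.
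\item[(ii)] Let $s'<s$ be blocks. Then $\mu_s(\Delta_{s'})$ has cohomology only in degrees $\le-1$. If it is nonzero, then $z_s(s')\ge\phi(s')$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\chi\in\BB_s$. By \eqref{zon}, every term $\chi'$ of $P_\chi/H^+$ lies in $\xi'+Z$, where $\xi'$ is obtained from $\xi_s$ by subtracting some $\alpha_i$ with $p_i>s$ and adding some $\gamma_j$ with $q_j<s$. The function $\xi_s-\sum_{q_j>s}\gamma_j$ is increasing and vanishes at $s$. So for $t\le s$,
\[
\hat\chi'(t)\le\xi'(t)\le\sum_{q_j>s}\gamma_j(t)+\sum_{q_j<s}\gamma_j(t)_+=u(t).
\]
Hence $s_{\chi'}\ge s$. If $\chi'\ne\chi$, then $\lambda_s(\chi')<\lambda_s(\chi)$, so $s_{\chi'}>s$. Thus $P_\chi/H^+$ agrees with $P_\chi$ modulo $\calD_{>s}$. By \eqref{orth}, $\Delta_s$ is right orthogonal to $\calD_{>s}$, and $\RHom(\Delta_s,\Delta_s)=B_s$. This proves (i).

(ii) Let $H^-$ belong to $s$ and $H'^+$ to $s'$. Then
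\[
\operatorname{Tor}^S_\bullet(S/H'^+,S/H^-)=S/(H'^+,H^-)\otimes\textstyle\bigwedge^\bullet(H'^+\cap H^-).
\]
So a class of degree $-j$ in $\mu_s(\Delta_{s'})$ gives $\chi\in\BB_s$, $\chi'\in\BB_{s'}$ and a subset $J\subset H'^+\cap H^-$ with $j$ elements, such that
\[
\lambda_{s'}\Big(\chi+\sum_{t_i\in J}\beta_i\Big)\ge\lambda_{s'}(\chi')=h_Z(\lambda_{s'})+u(s').
\]
If $j=0$, Lemma~\ref{face} gives $s_\chi\le s'$, which is false. In general, $J$ consists of variables $w$ and of some $x_i$ with $s'<p_i<s$. By \eqref{zon} we get $\xi_s(s')+\sum_{s'<p_i<s}\alpha_i(s')\ge u(s')$. This is the inequality $z_s(s')\ge\phi(s')$.
\end{proof}

\subsection{Special blocks and their order}
We call a block $s$ \emph{special} if $z_s-\phi$ has a zero greater than $s$. We denote the least such zero by $t_s$. It is irrational, and $z_s-\phi$ changes sign there. If $s$ is not special, then $z_s>\phi$ on $(s,\infty)$, so $z_s$ is increasing. Lemma~\ref{van} gives
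\begin{equation}\label{nonspecial}
\mu_s(\calW^+)=0\quad\text{if $s$ is not special.}
\end{equation}

Let $\Sigma$ be the set of blocks for which $z_s-\phi$ has at least two zeros. It contains the special blocks, and it is finite. Indeed, $\phi$ is Lipschitz with compact support, so the nonzero affine functions which meet its graph twice form a bounded set. Hence the points of the corresponding faces lie in a bounded subset of $\LL$.

We order the blocks as follows. Put
\[
\sigma(s)=\sup_{t>s}\frac{\phi(t)-\phi(s)}{t-s},
\]
and write $s'\prec s$ if $\sigma(s')>\sigma(s)$, or if $\sigma(s')=\sigma(s)$ and $s'>s$.

\begin{lem}\label{order}
Let $s$ and $s'$ be blocks. Then $s'\prec s$ in each of the following cases:
\begin{itemize}
\item[(i)] $s$ is special and $s<s'<t_s$;
\item[(ii)] $s$ is not special, $s'<s$ and $\mu_s(\Delta_{s'})\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $c$ be the derivative of $z_s$.

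(i) The difference quotient in $\sigma(s)$ is less than $c$ for $t<t_s$, and equals $c$ at $t_s$. Take any $t\ge t_s$ with quotient $c'\ge c$. Since $\phi(s')<z_s(s')\le\phi(s)+c'(s'-s)$, the quotient from $s'$ to $t$ exceeds $c'$. Hence $\sigma(s')\ge\sigma(s)$.

(ii) All quotients in $\sigma(s)$ are less than $c$. They are constant for $t$ near $s$, and tend to $0<c$ as $t\to\infty$. So $\sigma(s)<c$. By Lemma~\ref{delta} (ii), the quotient from $s'$ to $s$ is at least $c$. Hence $\sigma(s')>\sigma(s)$.
\end{proof}

Each special block gives an object of $\calW^+$. For $s$ special, define
\[
E_s=\bigoplus_{\chi\in\BB_s}P_\chi\big/\big(\{w:\lambda_s(\beta_w)>0\}\cup\{x_i:s<p_i<t_s\}\big).
\]

\begin{lem}\label{E}
The object $E_s$ lies in $\calW^+\cap\calD_{\ge s}$ and agrees with $\Delta_s$ modulo $\calD_{>s}$. For every block $s'\succ s$ we have $\mu_{s'}(E_s)=0=\RHom(E_s,\Delta_{s'})$.
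\end{lem}

\begin{proof}
Put $\tau=\xi_s-\sum_{s<p_i<t_s}\alpha_i$. By \eqref{zon}, each term $\chi'$ of $E_s$ satisfies $\hat\chi'\le\xi_s\le u$ on $(-\infty,s]$, and $\hat\chi'\le\tau$ on $[t_s,\infty)$. The function $\tau-u$ is concave and equals $z_s-\phi$ near $t_s$. So $\tau\le u$ on $[t_s,\infty)$, and therefore
\[
I(\chi')\subset(s,t_s).
\]
In particular $E_s\in\calS\cap\calD_{\ge s}$. The terms coming from the Koszul differentials have a smaller value of $\lambda_s$, so they lie outside $\BB_s$. The vanishing for $s'\succ s$ follows from \eqref{orth} and Lemma~\ref{order} (i).

It remains to check the weights on $C_\nu$. If $s_\nu\notin(s,t_s)$, then $\nu(\chi')\le h_Z(\nu)+\hat\chi'(s_\nu)<u_\nu$ for all terms $\chi'$. If $s_\nu\in(s,t_s)$, then $\lambda_s(1,s_\nu)>0$. By \eqref{kn2}, every point of $C_\nu$ has a nonzero coordinate whose weight is killed by $\nu$ and is positive for $\lambda_s$. This coordinate is either some $w$, or some $x_i$ with $p_i=s_\nu$. So $E_s|_{C_\nu}=0$.
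\end{proof}

\subsection{Generators of the connective part}

\begin{lem}\label{pieces}
Every $F\in\calW^+$ has a functorial finite filtration whose factors are $F^\infty\in\langle L^\dn\rangle$ and $F^s\in\thick(\Delta_s)$, $s\in\Sigma$. Factors with smaller $s$ are quotients, and $F^\infty$ is a subobject. The following are equivalent:
\begin{itemize}
\item[(a)] $F$ is connective;
\item[(b)] all factors are connective;
\item[(c)] $F^\infty$ is connective, and for every block $s$ one of $F^s$, $\mu_s(F)$ is connective.
\end{itemize}
Here $F^s=0$ for $s\notin\Sigma$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{delta} (i) repeatedly, each time with the least block $s$ among the terms of the remaining object. Then $F^s\ne0$. Either $\mu_s(F)\ne0$, so that $s$ is special by \eqref{nonspecial}, or $\mu_s(F^{s'})\ne0$ for some $s'<s$. In the second case $z_s-\phi$ has a zero less than $s$, by Lemma~\ref{delta} (ii). Thus $s\in\Sigma$ in both cases, and the process stops. The filtration is functorial because the subcategories are semiorthogonal.

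Note that $F^s$ is connective if and only if $\mu_s(F^s)$ is. Clearly (b) implies (a) and (c). Suppose (a), and consider the first triangle $F'\to F\to F^s$. Since $\mu_s(F^s)=\mu_s(F)$, the object $F^s$ is connective and $H^0(F^s)$ is generated in the degrees given by $\BB_s$. The only possible positive cohomology of $F'$ is $H^1(F')$, a quotient of $H^0(F^s)$. It vanishes, as $F'$ has no term in $\BB_s$. Repeating this gives (b).

Suppose (c), and assume that $F^{s'}$ is connective for all $s'<s$. By Lemma~\ref{delta} (ii), the cone of $\mu_s(F^s)\to\mu_s(F)$ has cohomology in degrees $\le-1$. So if $\mu_s(F)$ is connective, then so is $F^s$. This gives (b) by induction.
\end{proof}

Let $s_1\prec\dots\prec s_d$ be the special blocks. Put $\calW_0=\langle L^\dn\rangle$ and $\calW_j=\thick(\calW_{j-1},E_{s_j})\subset\calW^+$. By \eqref{orth} and Lemma~\ref{E},
\begin{equation}\label{later}
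\mu_s(\calW_j)=0=\RHom(\calW_j,\Delta_s)\quad\text{for all blocks }s\succ s_j .
\end{equation}
For $j=0$, this holds for all blocks $s$.

\begin{prop}\label{gen}
One has $\calW_d=\calW^+$. For $1\le j\le d$ there is a connective $X_j\in\calW_j$ with the following properties:
\begin{itemize}
\item[(i)] $\RHom(\calW_{j-1},X_j)=0$ and $\RHom(X_j,X_j)=B_{s_j}$;
\item[(ii)] every connective object of $\calW_j$ is an iterated extension of a connective object of $\calW_{j-1}$ and of summands of objects $X_j[i]$ with $i\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
For $X\in\calW^+$, call $\{s\in\Sigma:X^s\neq0\}$ the support of $X$. We first prove a claim.

\smallskip
\emph{If $0\ne X\in\calW^+$ is right orthogonal to $\calW_{j-1}$, then $X^\infty=0$, and the $\prec$-least element of its support is $s_i$ for some $i\ge j$.}

\smallskip
All $\Delta_s$ are right orthogonal to $\calW_0$, so $X^\infty=0$. Let $s$ be the $\prec$-least element of the support. If $s$ is not special, then $\mu_s$ kills all other factors, by Lemma~\ref{delta} (i) and Lemma~\ref{order} (ii). Then $\mu_s(X)=\mu_s(X^s)\ne0$, contrary to \eqref{nonspecial}. So $s=s_i$ for some $i$. By Lemma~\ref{E},
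\[
\RHom(E_s,X)=\RHom(E_s,X^s)=\RHom(\Delta_s,X^s)\neq0 .
\]
Hence $i\ge j$, and the claim follows.

We now construct $X_j$ by induction, and show at the same time that $\calW_j$ is right admissible in $\calW^+$. For $\calW_0$, this holds by Lemma~\ref{pieces}. Let $X_j$ be the projection of $E_{s_j}$ to the right orthogonal of $\calW_{j-1}$. By \eqref{later}, $\mu_{s_j}(X_j)=\mu_{s_j}(E_{s_j})=B_{s_j}$.

If $s$ is the numerically least element of the support of $X_j$, then $\mu_s(X_j)\ne0$. So $s\preceq s_j$ by \eqref{later}, and $s=s_j$ by the claim. We obtain a map $X_j\to X_j^{s_j}=\Delta_{s_j}$ whose fiber is built from the $\Delta_s$ with $s>s_j$ and $s\succ s_j$. This fiber is right orthogonal to $\calW_j$ and left orthogonal to $\Delta_{s_j}$. Therefore
\[
\RHom(X_j,X_j)\cong\RHom(X_j,\Delta_{s_j})\cong\RHom(\Delta_{s_j},\Delta_{s_j})=B_{s_j}.
\]
This proves (i). The algebra $B_{s_j}$ has finite global dimension, and Ext groups are finitely generated over $S_0$. So $\thick(X_j)$ is right admissible, and hence so is $\calW_j$. The claim with $j=d+1$ now gives $\calW_d=\calW^+$.

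The factors $X_j^\infty$ and $X_j^s$, $s\prec s_j$, are zero. The factor at $s_j$ is $\Delta_{s_j}$, and $\mu_s(X_j)=0$ for $s\succ s_j$. So $X_j$ is connective by Lemma~\ref{pieces}.

Finally, let $F\in\calW_j$ be connective, and take the triangle $F'\to F\to F''$ with $F'\in\calW_{j-1}$ and $F''\in\thick(X_j)$. The object $F''$ corresponds to the connective complex $\mu_{s_j}(F)$ of $B_{s_j}$-modules. So it is built from summands of the $X_j[i]$, $i\ge0$. The object $F'$ has the same factors as $F$ at $\infty$ and at all $s\prec s_j$. Moreover $\mu_s(F')=0$ for $s\succeq s_j$. By Lemma~\ref{pieces}, $F'$ is connective. This proves (ii).
\end{proof}

\section{Construction of NCCRs}\label{sec_nccr}

\subsection{Ext-projective objects}

\begin{prop}\label{proj}
There are connective objects $T_1,\dots,T_d\in\calW^+$ such that the category $\calM=\operatorname{add}(P_\chi\ (\chi\in L^\dn),\,T_1,\dots,T_d)$ has the following properties for every connective $F\in\calW^+$:
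\begin{itemize}
\item[(i)] $\Ext^{>0}(\calM,F)=0$;
\item[(ii)] there is a triangle $F_1\to M_0\to F$ with $M_0\in\calM$ and $F_1$ connective.
\end{itemize}
\end{prop}

\begin{proof}
Let $\calM_j$ be the analogous category formed with $T_1,\dots,T_j$. We arrange inductively that (i) holds for $\calM_j\subset\calW_j$, and that the connective objects of $\calW_j$ are iterated extensions of objects of $\calM_j[i]$, $i\ge0$. This is clear for $j=0$.

Every object of $\calD$ has a left approximation by $\calM_{j-1}[i]$. Indeed, $L^\dn$ is a finite union of vertical half-lines of $\LL$. Along each of them, a finitely generated graded $S$-module is finitely generated over the corresponding Veronese subring of $S$.

Start with $X=X_j$, and let $i>0$ be maximal such that $\Ext^i(X,\calM_{j-1})\ne0$. Replace $X$ by the fiber of a left approximation $X\to M[i]$. This lowers $i$. After finitely many steps we get a triangle
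\[
F'\to T_j\to X_j
\]
with $F'\in\calW_{j-1}$ connective and $\Ext^{>0}(T_j,\calM_{j-1})=0$. By Proposition~\ref{gen} (i), we have $\RHom(T_j,X_j)=\RHom(X_j,X_j)=B_{s_j}$ and $\RHom(\calM_{j-1},X_j)=0$. Also $X_j$ is an extension of $F'[1]$ by $T_j$. Proposition~\ref{gen} (ii) now completes the induction.

Property (ii) holds for objects of $\calM[i]$, $i\ge0$. By (i), it is preserved under extensions.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and \ref{main2}}

\begin{proof}
Choose $\delta$ in the interior of $K+Z$. We first discard the objects of $\calM$ that do not lie in $\calW$.

Let $\beta\in L^\dn\setminus L^\up$. The algebra of the window $\calS$ has finite global dimension. So the minimal projective resolution of the simple top of $P_\beta$ is a connective object $k_\beta\in\calS$, and $P_\beta\to k_\beta$ has connective fiber. For $F\in\calS$, the complex $\RHom(F,k_\beta)$ records the occurrences of $P_\beta$ in the minimal complex of $F$. By Proposition~\ref{bottom} (ii), $k_\beta\in\calW^+$.

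Suppose that $\beta$ is a term of an indecomposable $M'\in\calM$. Since $\Ext^{>0}(M',k_\beta)=0$, it occurs in degree $0$, and there is a nonzero map $M'\to k_\beta$. By Proposition~\ref{proj} (i), it lifts to $M'\to P_\beta$. The lift is surjective on $H^0$, so it splits. Hence $M'\cong P_\beta$ up to twist.

All other indecomposable objects of $\calM$ therefore lie in $\calW^+\cap\langle L^\up\rangle=\calW$. Up to twist they are finite in number, since $L^\dn\cap L^\up$ is finite. Let $T$ be their sum. Then $\Ext^{>0}(T,T)=0$.

We show that $T$ generates $\calW$. Let $F\in\calW$ be connective, and take a triangle $F_1\to M_0\to F$ as in Proposition~\ref{proj} (ii). Suppose that some $P_\beta$ as above is a summand of $M_0$. Since $\Hom(F,k_\beta)=0$, the composite $F_1\to P_\beta\to k_\beta$ is nonzero. As $F_1$ is connective, $F_1\to P_\beta$ splits, and we can cancel this summand. So we may assume that $M_0\in\operatorname{add}T$ and $F_1\in\calW$. Iterating, we get maps $F\to F_m[m]$ with $F_m$ connective and with fiber in $\thick(T)$. For $m\gg0$ this map is zero, so $F\in\thick(T)$.

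Let $\calX=[Y^{ss}/G]$. The kernel of $\ZZ^n\to\Cl(R)$ has finite index in $N$. Let $\widetilde T$ be the restriction to $\calX$ of the sum of the twists of $T$ by a set of coset representatives. By \eqref{equiv}, we have $\Ext_\calX^{>0}(\widetilde T,\widetilde T)=0$, and $\thick(\widetilde T)$ contains the line bundles given by all characters of $G$. These generate $D^b(\calX)$.

The line bundles whose classes lie in $K+Z-\delta$ are summands of $\widetilde T$, and they include $\mathcal O_\calX$. By Proposition~\ref{nccr}, $\widetilde T$ is a tilting object and $\End_\calX(\widetilde T)\cong\End_R(M)$ is an NCCR, where $M=\Hom_\calX(\mathcal O_\calX,\widetilde T)$. The module $M$ contains the required divisorial ideals as summands. It is MCM because it is a summand of $\End_R(M)$.
\end{proof}

\end{document}
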